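\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pass}{\operatorname{pass}}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Fukaya algebras and Lagrangian surgery]{Invariance of immersed Fukaya algebras\\ under Lagrangian surgery}
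\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the curved Fukaya algebra of a Lagrangian surgery is homotopy equivalent to a deformation of the Fukaya algebra of the unsurgered immersion. This holds in every closed symplectic manifold, in every dimension, for any number of double points, and for every surgery performed in Darboux balls, small or not. The equivalence gives a bijection between gauge equivalence classes of weakly bounding cochains which preserves disk potentials and Floer cohomology. For small surgeries, corresponding branes are isomorphic in the Fukaya category. In particular, in the de Rham model of Floer theory, invariance holds without the vanishing hypothesis that Palmer--Woodward conjectured to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Akaho--Joyce \cite{aj}, building on Fukaya--Oh--Ohta--Ono \cite{fooo}, attach a curved $A_\infty$ algebra $CF(\phi_0)$ to a self-transverse Lagrangian immersion $\phi_0:L\to X$. Each weakly bounding cochain $b$ in this algebra makes $\phi_0$ an object of the Fukaya category. A double point $x$ can be removed by the surgery of Lalonde--Sikorav \cite{ls} and Polterovich \cite{pol}. Joyce \cite[Section 3.4]{joyce} predicted that the object survives this operation: when mean curvature flow drives the valuation of the coefficient $b(x)$ to zero, one should open a neck at $x$ and continue.

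Palmer--Woodward \cite[Theorem 1.3]{pw} proved the corresponding invariance of disk potentials and Floer cohomology for a small surgery at one point in a rational symplectic manifold. In dimension at least three they assume that $b(\ol x)=0$, where $\ol x$ is $x$ with the opposite ordering, and they conjecture that this assumption can be dropped. In dimension two they assume a formula for the contributions of constant disks and impose a condition on the local system. Their map sends cochains on the immersion to cochains on the surgery, and is not shown to be a bijection.

Several other cases are known. The description of a connected sum as a mapping cone goes back to Seidel \cite{se:lo} and Fukaya--Oh--Ohta--Ono \cite{fooo10}; see Biran--Cornea \cite{bc} for the monotone case. Exact immersions in Weinstein manifolds are treated by Chantraine--Dimitroglou Rizell--Ghiggini--Golovko \cite{cdgg} and Jeong--Karabas--Lee \cite{jkl}. Lagrangian surfaces are studied by Dimitroglou Rizell--Ekholm--Tonkonog \cite{det}, Hong--Kim--Lau \cite{hkl} and Pascaleff--Tonkonog \cite{pt}, and curves by Abouzaid \cite{ab} and Haiden \cite{haiden}. Hicks \cite{hicks:wall,hicks} approaches the problem through Lagrangian cobordisms. The transfer of brane structures across surgeries is also part of the continuation conjecture in the recent work of Kapota--Solomon \cite{ks}.

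We compare the two curved algebras themselves, before any bounding cochain has been chosen. Let $\Lambda$ be the Novikov field over $\C$, with variable $T$ and valuation $\val$. Let $\Lambda_{\ge0}$, $\Lambda_{>0}$ and $U_\Lambda$ be the sets of elements of non-negative, positive and zero valuation. Throughout, $(X,\omega)$ is a closed symplectic manifold of dimension $2n$. A \emph{brane} is a Lagrangian immersion $\phi_0:L\to X$ of a closed manifold with transverse double points, together with an orientation, a relative spin structure and a local system $y:H_1(\phi_0(L))\to U_\Lambda$. We use the de Rham model of $CF(\phi_0)$ constructed by Fukaya \cite{fu}, recalled in Section \ref{sec:comp}. An odd element $b$ is \emph{weakly bounding}, with \emph{potential} $W(b)$, if
\[ \sum_{k\ge0}m_k(b,\dots,b)=W(b)\cdot 1. \]
We write $MC(\phi_0,y)$ for the set of such elements of positive valuation.

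\begin{definition}\label{def:main}
Let $S$ be a set of odd ordered double points, no two lying over the same point of $X$. Let $\phi_A$ be obtained by surgery at each $x\in S$, inside disjoint Darboux balls of radii $R_x$, with areas $A=(A_x)$. The areas that can occur are exactly those with
\[ |A_x|<\pi R_x^2/4; \]
see Section \ref{sec:model}. For $c=(c_x)\in U_\Lambda^S$, let $y_c$ be the local system on $\phi_A$ obtained from $y$ by multiplying the parallel transport along the handle at $x$ by $c_x$. Put
\[ b_{A,c}=\sum_{x\in S}c_xT^{-A_x}x. \]
Let $MC(\phi_0;A,c)$ be the set of weakly bounding cochains $b$ such that
\[ b(x)\in c_xT^{-A_x}(1+\Lambda_{>0}),\qquad \val\big(b(x)b(\ol x)\big)>0\qquad(x\in S) \]
and all other components of $b$ have positive valuation.
\end{definition}

The relative spin structure on $\phi_A$ agrees with the given one away from the handles. The sign with which it is glued across each handle is fixed in Proposition \ref{prop:local}.

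\begin{theorem}\label{thm:main}
Let $\phi_0$ be a brane of any dimension $n\ge1$, and let $\phi_A$ be any surgery as in Definition \ref{def:main}. The almost complex structures and perturbations can be chosen so that the following hold for every $c$.
\begin{enumerate}
\item Give $CF(\phi_0)$ the valuation in which $T^{-A_x}x$ and $T^{A_x}\ol x$ have valuation zero for $x\in S$. Its deformation by $b_{A,c}$ is a filtered $A_\infty$ algebra, homotopy equivalent to $CF(\phi_A,y_c)$.
\item There is a bijection of gauge equivalence classes
\[ \Psi:MC(\phi_0;A,c)/\!\sim\ \longrightarrow\ MC(\phi_A,y_c)/\!\sim \]
such that $W(\Psi(b))=W(b)$, and $HF(\phi_0,b)\cong HF(\phi_A,\Psi(b))$ as algebras.
\end{enumerate}
\end{theorem}

For $n\ge3$ every local system on the surgery has the form $y_c$ for some $y$, so the theorem describes all weakly bounding cochains on the surgery.

In dimension at least three, even the inequality on $b(x)b(\ol x)$ can be dropped for small surgeries. For $\delta>0$ and $n\ge3$, let $MC_\delta(\phi)$ be the set of weakly bounding cochains whose coefficients at double points have valuation greater than $-\delta$, and whose components of form degree $d$ have valuation greater than $-2\delta(d-1)/(n-2)$. This contains the de Rham counterpart of the space so denoted in \cite{pw}. For $n\le2$ we require instead that the forms have positive valuation, and that at every double point $z$ the coefficients have valuation greater than $-\delta$ and satisfy $\val(b(z)b(\ol z))>0$.

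\begin{theorem}\label{thm:conj}
Given $\phi_0$ and $S$, there are a constant $\delta>0$ and a choice of the data defining $CF(\phi_0)$ with the following property. Let $b\in MC_\delta(\phi_0)$ satisfy
\[ b(x)=c_xT^{-A_x},\qquad c_x\in U_\Lambda,\quad |A_x|<\delta\qquad(x\in S). \]
Then, for suitable data on the surgery, there is $\Psi(b)\in MC_\delta(\phi_A,y_c)$ with the same potential and an isomorphic Floer cohomology algebra. For $n\ge3$, no further condition on $b(\ol x)$ is needed.
\end{theorem}

The next result extends \cite[Theorem 1.6]{pw}.

\begin{theorem}\label{thm:qiso}
The constant $\delta$ can be chosen so that the following holds in the situation of Theorem \ref{thm:conj}, and in that of Theorem \ref{thm:main} when all $|A_x|<\delta$. After a Hamiltonian isotopy of $\phi_A$ making it meet $\phi_0$ cleanly, the objects $(\phi_0,y,b)$ and $(\phi_A,y_c,\Psi(b))$ are isomorphic in the Fukaya category of these two immersions.
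\end{theorem}

\begin{remark}
We note what is not proved. The algebras in \cite{pw} count treed disks, and we do not compare that model with the de Rham model. The map in \cite{pw} is given by a formula valid for special perturbations. Our map is constructed inductively, and only the passage from $c_x$ to the holonomy is explicit. Thus we prove the invariance conjectured in \cite{pw}, and not that formula. Theorem \ref{thm:qiso} is proved only for small areas; see Remark \ref{rem:third} for a substitute in general.
\end{remark}

\noindent{\em Outline of proof.} We do not match the disks bounding $\phi_0$ with those bounding the surgery. Instead we place one surgery $K$, of area zero, very close to $L$, and study the Fukaya algebra of $L\sqcup K$ (Section \ref{sec:surg}). After a change of filtration, its reduction modulo $\Lambda_{>0}$ counts only disks in a neighborhood of $L$ (Section \ref{sec:fuk}). In the reduction we construct an isomorphism between $K$ and $L$ deformed by $\sum_{x\in S}x$ (Section \ref{sec:disks}). This requires only one explicit family of triangles for each handle and finitely many thin strips. The coefficient $b(\ol x)$ belongs to the higher order terms, which are handled by homological algebra (Sections \ref{sec:proofs} and \ref{sec:qiso}).

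Several ingredients are borrowed. Deforming a local isomorphism is the strategy of \cite{pt,hkl}. The algebra is a version of Fukaya's argument with cyclic elements \cite{fu} and of Hicks's mapping cocylinders \cite{hicks:wall}. Varying the symplectic form while keeping the moduli spaces fixed is Fukaya's trick \cite{fu:cyc}. The triangles appear in \cite{se:lo,fooo10}, the use of the open mapping theorem follows \cite{bc}, and the convergence of thin strips to gradient lines is due to Floer \cite{floer} and Fukaya--Oh \cite{fo}. We prove the versions that we need.

\section{Lagrangian surgery}\label{sec:surg}

\subsection{The local model}\label{sec:model}

Write $\zeta=q+ip$ for the coordinates on $\C^n$, with $\omega=\sum dq_j\wedge dp_j$, and let
\[ Q(\zeta)=\zeta_1^2+\dots+\zeta_n^2. \]
An \emph{adapted ball} at an ordered double point $z=(z_-,z_+)$ is a Darboux ball $U_z$ of radius $R=R_z$ in which the image of $\phi_0$ is $i\R^n\cup\R^n$. The sheet through $z_-$ is $i\R^n$ and the sheet through $z_+$ is $\R^n$.\footnote{The names of the sheets are interchanged relative to \cite{pw}. In both conventions the corner cut off by the handle is an input labelled $z$.} Shrinking $R$ slightly, we assume that the chart extends to a larger ball.

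Let $\Gamma$ be an embedded arc in the disk $\{|w|<R^2\}$ which agrees with the real axis near both ends and passes above the origin. The \emph{handle}
\[ H_\Gamma=\bigcup_{w\in\Gamma}\sqrt w\,S^{n-1},\qquad S^{n-1}\subset\R^n, \]
is Lagrangian. Surgery replaces $\phi_0(L)\cap U_z$ by $H_\Gamma$. Give the disk the area form $d\Re w\wedge d\Im w/(4|w|)$, which is the push-forward of the standard form under squaring and has total area $\pi R^2/2$. The \emph{area of the surgery} is the area of the region below $\Gamma$ minus $\pi R^2/4$. It takes every value in $(-\pi R^2/4,\pi R^2/4)$, and small positive values give the surgeries of \cite{pw}. If $z$ is odd, then the orientation and relative spin structure extend over the handle \cite[Proposition 2.2]{pw}.

\begin{lemma}\label{lem:ham}
Surgeries in the same balls with the same areas are Hamiltonian isotopic.
\end{lemma}

\begin{proof}
Two such arcs are isotopic in the punctured disk, and the isotopy can be corrected to keep the area constant. The flux of the resulting isotopy of handles is a compactly supported $O(n)$-invariant closed one-form. Its integral along the handle is, up to sign, the derivative of the area, and so vanishes. Its compactly supported primitive extends to a Hamiltonian supported in the ball.
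\end{proof}

\subsection{Changing the area}

The next lemma is the source of the full range of areas in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:theta}
Let $0<a<\pi R^2/4$. There is an $O(n)$-invariant one-form $\theta$ with compact support in $U_z-\{0\}$ such that
\begin{enumerate}
\item $\theta=0$ near $i\R^n$, and $\theta=d\chi(|\zeta|)$ near $\R^n$, where $\chi$ increases from $0$ to $1$;
\item $a\,|d\theta(v,iv)|\le(1-\eps)|v|^2$ for some $\eps>0$ and all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vartheta=\arctan(|p|/|q|)\in[0,\pi/2]$. Away from the two sheets, $d\vartheta$ is orthogonal to $d|\zeta|$ and has norm $1/|\zeta|$. Put $\theta=\chi_1(\vartheta)\,d\chi(|\zeta|)$, where $\chi_1=1$ near $0$, $\chi_1=0$ near $\pi/2$, and $\chi$ is constant near $0$ and $R$. Then $d\theta$ is decomposable, of norm $|\chi_1'|\chi'/|\zeta|$. For any $\eps'>0$ we can arrange $|\chi_1'|\le2/\pi+\eps'$ and $\chi'\le(2/R^2+\eps')|\zeta|$. So the supremum of the norm is at most $4/(\pi R^2)+O(\eps')$.
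\end{proof}

\begin{lemma}\label{lem:moser}
Let $\phi^\#$ be a surgery with all areas zero. For $x\in S$ let $\nu_x$ be an $O(n)$-invariant one-form with compact support in $U_x$, closed near the handle, with integral one along the handle from the end on $i\R^n$ to the end on $\R^n$. Suppose that $\omega$ and
\[ \omega'=\omega-\sum_{x\in S}A_x\,d\nu_x \]
tame a common almost complex structure. Then there is a diffeomorphism $F$, equal to the identity outside the supports of the $\nu_x$, such that $F^*\omega=\omega'$ and $F\circ\phi^\#$ is a surgery with areas $A_x$.
\end{lemma}

\begin{proof}
The segment from $\omega$ to $\omega'$ consists of symplectic forms. Moser's argument gives $F$, which is $O(n)$-equivariant in each ball. It preserves the line $\C\times0$ fixed by $O(n-1)$ and commutes with $-1$. So it descends to the $w$-disk and takes $H_\Gamma$ to a handle $H_{\Gamma'}$. By Stokes' theorem the region above $\Gamma$ has $\omega'$-area $\pi R_x^2/4-A_x$. This is the area of the region above $\Gamma'$.
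\end{proof}

\subsection{Positioning the surgery}\label{sec:position}

In $U_x$, for $x\in S$, put $r=R_x/2$ and $h(\rho)=r^4\rho-\rho^3/3$. On the two disks of $L$ lying in $U_x$, slightly enlarged, take the flat metric and the function $f=h(\Re Q)$. The spheres
\[ \Sigma_x^-=ir\,S^{n-1},\qquad \Sigma_x^+=r\,S^{n-1} \]
are non-degenerate critical manifolds of $f$. The first is a local minimum and the second a local maximum. Let $M\subset L$ be the complement of the open disks that they bound.

Extend $f$ to $L$ so that it is Morse in the interior of $M$, with $f=0$ and $df\ne0$ at the preimages of the remaining double points. A \emph{critical component} is a connected component of the critical set of $f|_M$. It is \emph{minimal} or \emph{maximal} if $f$ has a local minimum or maximum there. Gradient lines are oriented so that $f$ increases.

\begin{lemma}\label{lem:lines}
The metric can be extended to $L$, flat in Darboux coordinates near the remaining double points, so that the following hold.
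\begin{enumerate}
\item Each line ending at an interior critical point of index $1$ begins at a minimal component. Each line beginning at an interior critical point of index $n-1$ ends at a maximal component. Each component of $M$ contains a chosen line from a minimal to a maximal component. We call all of these lines \emph{distinguished}.
\item Each distinguished line, together with the critical components at its ends, has a neighborhood $O\subset L$ with a local isometry $q:O\to\R^n$ taking the line into the first axis. For each $j\ge2$, reflection in $\{q_j=0\}$ defines an involution of $O$ with fixed set $\{q_j=0\}$ which preserves $f$.
\item If $n\ge2$, the sets $O$ avoid the preimages of the double points.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=1$ there is nothing to prove. Otherwise, take a metric which is Euclidean in Morse charts at the interior critical points and generic elsewhere. Then (1) holds, and the finitely many distinguished lines are disjoint and avoid the double points.

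Near each end of such a line, including the whole of a disk in $U_x$, the line is straight, and a rotation of the coordinates gives (2) there. Extend the functions $q_2,\dots,q_n$ along the remaining compact segment so that they vanish on it and have independent differentials, changing the sign of $q_n$ at one end if necessary. Choose a function $\hat f(q_1,\dots,q_n)$, even in $q_2,\dots,q_n$, which interpolates between the expressions for $f$ at the two ends and has $\partial_1\hat f>0$ along the intervening part of the axis. Define $q_1$ near the segment by the equation $\hat f(q)=f$.

Now make the metric Euclidean in these coordinates in a thin tube around the segment. By evenness the line is still a gradient line. The metric is unchanged near the critical components, so (1) persists.
\end{proof}

On the chosen line in each component of $M$, mark a \emph{test point} $P$ which does not map to a double point. Order each remaining double point $z$ and choose a small adapted ball $U_z$, disjoint from the critical components and, if $n\ge2$, from the sets $O$.

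Extend $\phi_0$ to a symplectic immersion $\Phi$ of a neighborhood of the zero section in $T^*L$, given by $q+ip$ or $i(q+ip)$ over the sheets in the adapted balls. Choose a compatible almost complex structure $J$ which is standard on the adapted balls, and for which $\Phi^*J$ is the structure defined by the Levi-Civita connection near the zero section. Over each $O$ it is the standard structure in the coordinates $q+ip$.

Choose a function $G$ on $X$ with $G\circ\phi_0=f$ as follows. On $U_x$ it is $h(\Re Q)$. Away from the adapted balls, $G\circ\Phi$ is constant on the cotangent fibers near the zero section. The interpolation just outside $U_x$ is $O(n)$-invariant. Let $\psi_\eta$ be the flow of $G$, for small $\eta>0$. Then $\psi_\eta\circ\phi_0$ is the image under $\Phi$ of the graph of $df_\eta$, where
\[ f_\eta=\eta f+O(\eta^2)\quad\text{in }C^\infty. \]
Since $dG=0$ on the critical components, $f_\eta$ has the same critical set in $M$ as $f$. It is invariant under the involutions of Lemma \ref{lem:lines}.

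In $U_x$ the flow is $\dot\zeta=2ih'(\Re Q)\ol\zeta$. So the image of $\psi_\eta\circ\phi_0$ is the union of the spheres $\sqrt w\,S^{n-1}$ over the graph
\[ \Im w=\gamma(\Re w),\qquad \gamma(\rho)=|\rho|\sinh\big(4\eta h'(\rho)\big). \]
Modify $\gamma$ on $|\rho|<r^2/2$ to a smooth positive function of size $O(\eta)$, without changing the area under its graph. From now on $\Gamma$ denotes the modified graph. It lies above the real axis for $|\rho|<r^2$ and below it for $|\rho|>r^2$.

We obtain an immersion $\phi_K:K\to X$, and $\psi_\eta^{-1}\circ\phi_K$ is a surgery with all areas zero. The two immersions meet cleanly, in the critical components and in two further transverse points in each $U_z$ with $z\notin S$. Over $M$ we give $K$ the relative spin structure transported from $L$. Conjugating by $\psi_\eta$ shows that Lemma \ref{lem:moser} applies to $\phi_K$, with the conclusion that $F\circ\phi_K$ is Hamiltonian isotopic to a surgery with areas $A_x$.

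The remaining choices are made before $\eta$ is fixed. Choose bounds $a_x<\pi R_x^2/4$ for the areas, and forms $\theta_z$ as in Lemma \ref{lem:theta} at all double points, with $a=a_x$ for $x\in S$. Let $V$ be a neighborhood which deformation retracts onto $\phi_0(L)$, so thin that every $\theta_z$ is closed on $V$ and $|\Re Q|>2r^2$ on $V\cap\partial U_x$. We extend $y$ to $V$, and then
\[ y_c=y\cdot\prod_{x\in S}c_x^{\theta_x}:H_1(V)\to U_\Lambda. \]
Patching $-p\,dq$ with $\frac12(q\,dp-p\,dq)$ gives a primitive $\lambda$ of $\omega|_V$ with $\phi_0^*\lambda=0$. Since the areas of $K$ vanish and $\psi_\eta$ is Hamiltonian,
\begin{equation}\label{eq:exact}
\phi_K^*\lambda=dg,\qquad g=O(\eta),
\end{equation}
where $g$ takes equal values at the two preimages of each double point of $K$.

Finally we grade $V$, as in Seidel \cite{se:gr}. Choose $\ph:L\to\R$, constant on the sheets in each adapted ball, so that $d\zeta_1\wedge\dots\wedge d\zeta_n$ has argument $\pi\ph$ on the oriented sheets. Extend this volume form over $V$ so that the same holds along all of $L$. A double point then has degree
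\[ \deg z=n/2+\ph(z_+)-\ph(z_-),\qquad \deg\ol z=n-\deg z. \]
The values of $\ph$ on the sheets may be changed by even integers, so we can arrange $\deg x=1$ for $x\in S$. Along a handle $\varsigma(s)S^{n-1}$ the phase is $(\arg\varsigma'+(n-1)\arg\varsigma)/\pi$, which changes by $1-n/2$ from one end to the other. Hence $K$ is graded, with phase close to that of $L$ over $M$. The volume form defines a Maslov class $\mu\in H^2(X,V)$. After shrinking $V$, we represent it by a closed two-form $\sigma$ vanishing on $V$.

\section{Fukaya algebras}\label{sec:fuk}

\subsection{Composition maps}\label{sec:comp}

Let $\phi:Y\to X$ be a closed, oriented, relatively spin Lagrangian immersion with clean self-intersection. Let $J$ be tame, and compatible near $\phi(Y)$. A \emph{polygon} is a holomorphic disk with boundary marked points, together with lifts to $Y$ of the boundary arcs between them. As the boundary is traversed counterclockwise, the lift jumps from $a_-$ to $a_+$ at an input mapping to $(a_-,a_+)\in Y\times_XY$. The convention at the output is the reverse. A marked point off the diagonal is a \emph{corner}. The \emph{label} of a marked point is the component of $Y\times_XY$ containing its image.

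Fukaya \cite[Section 3]{fu}, extending \cite{aj,fooo} and using the perturbation theory of \cite{fooo:kur}, constructs $k$-linear operations $m_{k,\beta}$ on the differential forms on $Y\times_XY$, with coefficients in an orientation local system. See also \cite[Section 1]{afooo}. We index the operations by the class $\beta\in H_2(X,\phi(Y))$, which is locally constant on the moduli spaces and additive under gluing. The Fukaya algebra has operations
\[ m_k=\sum_\beta y(\partial\beta)\,T^{\omega(\beta)}\,m_{k,\beta}. \]
We use only the following properties of the construction.

\begin{enumerate}
\item[(F1)] The $A_\infty$ relations hold class by class, and the constant function on the diagonal is a strict unit. If $Y$ is a disjoint union, one obtains a unital category. We have $m_{0,0}=0$ and $m_{1,0}=\pm d$, and $m_{2,0}$ is the signed wedge product on the diagonal. For an immersion graded in $V$, the degree of $m_{k,\beta}$ is $2-k-\mu(\beta)$.
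\item[(F2)] Apart from $m_{1,0}$, an operation $m_{k,\beta}$ with given input and output labels vanishes unless there is a \emph{tree} of polygons and spheres of total class $\beta$ with these external labels. In a tree only the labels on the two sides of a boundary node are required to match. Only finitely many classes of bounded area are represented by trees.
\item[(F3)] Fix finitely many triples $(k,\beta,N)$, with $(k,\beta)\neq(1,0)$ and $N$ a point or a smooth path in $Y\times_XY$. The perturbations can be chosen so that the following holds for each triple. Consider the stable polygons of class $\beta$ with given input labels and with output on $N$. If there are none, then $\int_Nm_{k,\beta}(a_1,\dots,a_k)=0$. Suppose there are finitely many, each regular with smooth domain, and with output evaluation transverse to $N$ away from $\partial N$. If the $a_i$ are locally constant functions, then the integral is the signed count of these polygons, weighted by the values of the $a_i$.
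\end{enumerate}

Properties (F2) and (F3) come directly from the definition. Below a fixed energy level, the operations are push-forwards from the zero sets of arbitrarily small perturbations of the moduli spaces. This gives (F2), by Gromov compactness. It also gives (F3), since a transverse count is unchanged by a small perturbation. The homotopy limit used to remove the energy cutoff does not change the operations below the first cutoff. It modifies the others by compositions of operations defined from the same moduli spaces, which is why (F2) is stated for trees.

A \emph{filtered} $A_\infty$ algebra will mean one that is unital and defined over $\Lambda_{\ge0}$, with exponents in a discrete monoid and curvature of positive valuation. A bar denotes reduction modulo $\Lambda_{>0}$. Superscripts on $m_k$ denote insertion of cochains in all possible ways. Two weakly bounding cochains $b_0,b_1$ of positive valuation are \emph{gauge equivalent} if there is an even $m_1^{b_0,b_1}$-cocycle congruent to $1$ modulo $\Lambda_{>0}$. Since $m_1^{b_0,b_1}(1)=b_1-b_0$, this is the relation used in \cite{pw}.

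\subsection{Change of filtration}

We apply the construction to $Y=L\sqcup K$. A corner is \emph{mixed} if the boundary passes there between $L$ and $K$.

A label has \emph{weight} $\wt_z=1$ if it is a point of $U_z$ at which the boundary jumps from a sheet close to $i\R^n$ to a sheet close to $\R^n$. It has weight $-1$ if the jump is in the other direction, and weight zero otherwise. For $x\in S$ the only labels of non-zero weight $\wt_x$ are $x$ and $\ol x$. For a tree with inputs $a_1,\dots,a_k$ and output $a_0$ put
\begin{equation}\label{eq:kappa}
\kappa_z(\beta)=\sum_{i\ge1}\wt_z(a_i)-\wt_z(a_0).
\end{equation}
Let $\pass_x(\beta)$ be the signed number of times that the part of the boundary on $K$ runs through the handle at $x$, from $i\R^n$ to $\R^n$. The integral of $\theta_z$ over a loop in $V$ counts its signed passages from the one sheet to the other. Hence
\begin{equation}\label{eq:theta}
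\theta_z(\partial\beta)=\kappa_z(\beta)\quad(z\notin S),\qquad
\theta_x(\partial\beta)=\kappa_x(\beta)+\pass_x(\beta)\quad(x\in S).
\end{equation}
Both $\pass_x$ and $\kappa_z$ depend only on $\beta$.

Consider real parameters $A_z$, one for each double point, and $\tau$. By Lemma \ref{lem:theta} there are $\delta_0,\eps>0$ such that
\[ \omega_{A,\tau}=\omega-\sum_zA_z\,d\theta_z-\tau\sigma\quad\text{satisfies}\quad\omega_{A,\tau}(v,Jv)\ge\eps\,\omega(v,Jv) \]
whenever $|A_x|\le a_x$ for $x\in S$, $|A_z|\le\delta_0$ for $z\notin S$, and $|\tau|\le\delta_0$. We call such parameters \emph{admissible}, and define the \emph{normalized energy}
\begin{equation}\label{eq:E}
E(\beta)=\int_\beta\omega_{A,\tau}-\int_{\partial\beta}\lambda.
\end{equation}

\begin{lemma}\label{lem:gap}
There are $\hbar,C>0$ such that the following hold for small $\eta$, all admissible parameters, and every tree of class $\beta$ with $m$ mixed external corners.
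\begin{enumerate}
\item $E(\beta)\ge\eps\,\omega(\beta)-Cm\eta$.
\item If $\omega(\beta)<\hbar$, then the tree lies in $V$ and has no non-constant spheres. Moreover $y_c(\partial\beta)=1$, and $E(\beta)$, $\mu(\beta)$ and all $\theta_z(\partial\beta)$ vanish.
\item If $\omega(\beta)\ge\hbar$ and $m\le4$, then $E(\beta)\ge\eps\hbar/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:exact}, the integral of $\lambda$ over the boundary is a signed sum of values of $g$ at the mixed external corners. The contributions of the nodes cancel, because $g$ is constant on each mixed label. This gives (1).

Fix a neighborhood $V'$ of $\phi_0(L)$ with closure in $V$. It contains $\phi_K(K)$ for small $\eta$. By the monotonicity lemma there is $\hbar>0$, independent of $\eta$, which bounds from below the area of a holomorphic disk with boundary in $V'$ that leaves $V$. We may assume that it also bounds from below the area of non-constant spheres. On $V$ we have $\omega_{A,\tau}=d\lambda$, so (2) follows. For (3), take $4C\eta<\eps\hbar/2$.
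\end{proof}

We call a tree or polygon of area less than $\hbar$ \emph{small}. A small polygon without mixed corners has area $\int_{\partial u}\lambda=0$, and so is constant.

\begin{definition}\label{def:C}
Let $\cC$ be the curved $A_\infty$ category with objects $K$ and $L$ obtained from the operations
\begin{equation}\label{eq:ops}
\sum_\beta y_c(\partial\beta)\,T^{E(\beta)}\,m_{k,\beta}
\end{equation}
by deforming the object $L$ by the element $\xi=\sum_{x\in S}x$.
\end{definition}

Although $\xi$ has valuation zero, the deformation converges. For fixed remaining inputs, only finitely many classes have $E$ below a given bound, by Lemma \ref{lem:gap} and (F2). For each class, \eqref{eq:kappa} bounds the number of inserted copies of $\xi$.

The operations with at most four mixed entries, counting the output, are defined over $\Lambda_{\ge0}$ and have exponents in a discrete monoid. They are the only ones that we use. Their reduction $\ol\cC$ counts exactly the small trees. It is independent of $y$, $c$ and the parameters, and its operations $\ol m_k$ have degree $2-k$.

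The reduction is uncurved. Indeed, a small tree contributing to the curvature is constant, so with $k$ inputs from $\xi$ its output has total weight $k$. This forces $k\le1$, and $m_{0,0}=0=m_{1,0}(\xi)$.

\subsection{Transfer of bounding cochains}

\begin{proposition}\label{prop:transfer}
Suppose that $\alpha\in\ol\cC(K,L)$ is an even cocycle which is invertible in the cohomology category of $\ol\cC$. Then:
\begin{enumerate}
\item The filtered $A_\infty$ algebras $\cC(K,K)$ and $\cC(L,L)$ are homotopy equivalent.
\item Call weakly bounding cochains $b'$ on $K$ and $b$ on $L$, of positive valuation, \emph{related} if they have the same potential and $\alpha$ lifts to an $m_1^{b',b}$-cocycle $\tilde\alpha$. This relation induces a bijection of gauge equivalence classes.
\item Any such $\tilde\alpha$ is an isomorphism from $(K,b')$ to $(L,b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
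Consider the upper triangular endomorphisms of $K[1]\oplus L$,
\[ \cP=\cC(K,K)\oplus\cC(K,L)[-1]\oplus\cC(L,L). \]
Deform this algebra by $\alpha$, which is odd in $\cP$. A non-zero operation has at most one off-diagonal input, so the deformation is defined. It is filtered because $\ol m_1\alpha=0$. The projections to $\cC(K,K)$ and $\cC(L,L)$ are strict unital homomorphisms. The reductions of their kernels are the cones of left and right multiplication by $\alpha$, and so are acyclic. A homomorphism of filtered $A_\infty$ algebras whose reduction is a quasi-isomorphism is a homotopy equivalence \cite[Theorem 4.2.45]{fooo}. This proves (1).

A weakly bounding cochain of $\cP$ is the same as a triple $(b',\tilde\alpha-\alpha,b)$ as in (2). We claim that a weakly bounding cochain $b$ of potential $W$ lifts along either projection. Choose any odd lift $\tilde b$ of positive valuation. The error
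\[ o=\sum_km_k(\tilde b,\dots,\tilde b)-W\cdot1 \]
lies in the kernel and has positive valuation. The $A_\infty$ relations and unitality give $m_1^{\tilde b}(o)=0$. So the leading term of $o$ is $T^v\ol m_1(e)$, for some $v>0$ and some $e$ in the reduced kernel. Replacing $\tilde b$ by $\tilde b-T^ve$ raises the valuation of the error. All exponents remain in a discrete monoid, so the process converges. Thus every cochain on either side is related to one on the other.

The same induction shows that a filtered chain map whose reduction is a quasi-isomorphism is a quasi-isomorphism over $\Lambda_{\ge0}$. Hence left and right composition with $\tilde\alpha$ are quasi-isomorphisms on all morphism complexes between objects of potential $W$. This proves (3).

Finally, suppose that $b_i'$ is related to $b_i$ by $\tilde\alpha_i$ for $i=0,1$, and that $e\equiv1$ is a cocycle from $b_0$ to $b_1$. The potentials agree, since $(m_1^{b_0,b_1})^2e=\pm(W(b_0)-W(b_1))e$. By the previous paragraph there is a cocycle $e'$ from $b_0'$ to $b_1'$ such that $m_2(e',\tilde\alpha_1)$ and $m_2(\tilde\alpha_0,e)$ are cohomologous over $\Lambda_{\ge0}$. The reduction of $e'$ is then cohomologous to $1$, and after subtracting a coboundary it equals $1$. So $b_0'\sim b_1'$. The converse is symmetric.
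\end{proof}

\section{Holomorphic disks of small area}\label{sec:disks}

In this section we construct $\alpha$. By Lemma \ref{lem:gap} and \eqref{eq:theta}, small trees preserve $\wt_z$ for $z\notin S$. If all external labels of a small tree have these weights zero, then so do its nodes, as one sees by cutting the tree at a node. We consider only such trees, so no corner lies in $U_z$ for $z\notin S$.

We parametrize a polygon with two mixed corners by the strip $\R\times[0,1]$, with coordinate $s+it$, so that $t=0$ maps to $L$ and $t=1$ maps to $K$. It \emph{begins} at its label at $s=-\infty$ and \emph{ends} at its label at $s=+\infty$. An input from $\cC(K,L)$ lies at the beginning, and an input from $\cC(L,K)$ lies at the end.

\subsection{Disks bounding the handle}

Let $D\subset\C$ be the region between the segment $[-r^2,r^2]$ and $\Gamma$, and take the square root on $D$ with values in the first quadrant.

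\begin{lemma}\label{lem:triangle}
A non-constant small polygon $u$ with two mixed corners is of one of the following kinds.
\begin{enumerate}
\item A \emph{triangle}: up to reparametrization, $u$ is the map
\[ \ol D\to U_x,\qquad w\mapsto\sqrt w\,a, \]
for some $x\in S$ and $a\in S^{n-1}$. It begins at $\Sigma_x^-$, ends at $\Sigma_x^+$, and has one further corner, an input labelled $x$.
\item An \emph{exterior strip}: $u$ has no further corners, and its boundary lies on $\phi_0(M)$ and $\psi_\eta\phi_0(M)$.
\end{enumerate}
The triangles are regular.
\end{lemma}

\begin{proof}
Fix $x\in S$, and let $Z$ be the set of points of the domain which map to $U_x\cap\{|\Re Q|<2r^2\}$. Since $u$ lies in $V$, the map $w=Q\circ u$ from $Z$ to the band $\{|\Re w|<2r^2\}$ is proper.

Suppose that $w$ is constant on a component of $Z$. That component is then closed as well as open, so it is the whole domain. The boundary of $u$ lies in one sphere $\sqrt w\,S^{n-1}$, and $u$ has area zero. This is excluded, so $w$ is an open map on the interior.

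The boundary maps to $\R\cup\Gamma$. Hence each component of the complement of $\R\cup\Gamma$ in the band is either covered or omitted. The two unbounded components are omitted. The image of the interior is therefore an open subset of the union of the closures of the three bounded components. Such a set misses the lines $\Re w=\pm r^2$. By connectedness, either the whole interior maps to $U_x\cap Q^{-1}(D)$, or no point of it maps to $U_x\cap\{|\Re Q|\le r^2\}$. If the second alternative holds for every $x$, then $u$ is an exterior strip.

In the first alternative, $w$ is a proper holomorphic map onto $D$, of some degree $d$. The boundary covers $\partial D$ exactly $d$ times, so there are $2d$ mixed corners and $d=1$. Use $w$ as coordinate on the domain. The only possible further corner is at $w=0$, and there the boundary must jump from $i\R^n$ to $\R^n$. The map $u/\sqrt w$ is holomorphic with real boundary values. It is bounded near $\pm r^2$ and is $o(|w|^{-1/2})$ near $0$. By reflection and removal of singularities it is a constant $a\in\R^n$, and $Q(a)=1$.

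The linearized operator splits according to $\C^n=\C a\oplus a^\perp$. The first summand belongs to an embedded planar polygon with convex corners, and is surjective. Division by $\sqrt w$ identifies each of the $n-1$ normal summands with the $\ol\partial$-operator with real boundary conditions on a disk, which is also surjective.
\end{proof}

\subsection{Strips away from the handle}

\begin{lemma}\label{lem:adiabatic}
Let $u_\eta$ be non-constant exterior strips from $C$ to $C'$, for a sequence $\eta\to0$. After passing to a subsequence, there are critical components $C=C_0,\dots,C_k=C'$, with $k\ge1$, and gradient lines $\ell_i\subset M$ from $C_{i-1}$ to $C_i$, with the following property. The strips lift to $T^*L$, and the lifts eventually lie in any given neighborhood of $\bigcup C_i\cup\bigcup\ell_i$.
\end{lemma}

\begin{proof}
The area of $u=u_\eta$ is $O(\eta)$ by \eqref{eq:exact}. The mean value inequality then gives $\sup|du|\to0$. So each segment $u(s,\cdot)$ is short, and lifts through $\Phi$ starting from the boundary lift at $t=0$. The other endpoint of the lift lies on the graph of $df_\eta$ for $s$ near $-\infty$, and hence for all $s$ by continuity.

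We claim that $\sup|du|=O(\eta)$. If not, translate so that the supremum is attained at $s=0$, and rescale the target by $1/\sup|du|$ in a chart. By elliptic estimates a subsequence converges in $C^1_{\rm loc}$ to a non-constant holomorphic strip in $\C^n$ with bounded derivative. Since $\eta/\sup|du|\to0$, both of its boundary components lie in $\R^n$. Its imaginary part is a bounded harmonic function vanishing on the boundary. So the strip is constant, a contradiction.

In cotangent coordinates $u=(q,p)$ we now have $p=O(\eta)$. Identifying covectors with vectors by the metric, the Cauchy--Riemann equation gives $\partial_sq=\partial_tp+O(\eta^2)$. Integrating over $t$,
\[ \frac{d}{ds}\int_0^1q(s,t)\,dt=\eta\,\nabla f(q(s,0))+O(\eta^2). \]
So on intervals of bounded length, the curves $\ell_\eta(s)=q(s/\eta,0)$ are uniformly close to gradient trajectories. By Stokes' theorem the area of $u|_{[s_1,s_2]\times[0,1]}$ equals
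\[ \eta\big(f(q(s_2,0))-f(q(s_1,0))\big)+O(\eta^2). \]
So $f\circ\ell_\eta$ is non-decreasing up to an error $O(\eta)$.

Fix a neighborhood of the critical set. On a unit interval starting outside it, $f\circ\ell_\eta$ increases by a definite amount. Hence $\ell_\eta$ leaves the neighborhood only during a bounded number of unit intervals, on which it converges to gradient trajectories. Shrinking the neighborhood and taking a diagonal subsequence gives the chain, as in the compactness theorem of Morse theory. Finally, the area of $u$ is $f_\eta(C')-f_\eta(C)>0$, so $k\ge1$.
\end{proof}

Let $P'\in K$ be the point of the graph of $df_\eta$ over a test point $P$.

\begin{lemma}\label{lem:strips}
For small $\eta$ the following hold, with strips counted up to translation.
\begin{enumerate}
\item No non-constant exterior strip ends at a minimal component or begins at a maximal one.
\item Exactly two non-constant exterior strips end at each interior critical point of index $1$. They begin at minimal components, are regular, and have opposite signs.
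\item Exactly two non-constant exterior strips begin at each interior critical point of index $n-1$. They end at maximal components, are regular, and have opposite signs.
\item Exactly one exterior strip has a boundary point at $P$, and exactly one has a boundary point at $P'$. It runs from a minimal to a maximal component and is regular, and evaluation at the boundary point is a local diffeomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{lem:adiabatic}. In the other cases the limiting chain contains a distinguished line, and by Lemma \ref{lem:lines}(1) it contains no other line. So for small $\eta$ the strip lies over the chart $O$ of that line. Write $u=(u_1,\dots,u_n)$ in the holomorphic coordinates $q+ip$.

Fix $j\ge2$. Since $f_\eta$ is even in $q_j$, the derivative $\partial_jf_\eta$ is $q_j$ times a smooth function of size $O(\eta)$. Hence
\[ u_j(s,0)\in\R,\qquad u_j(s,1)\in e^{i\vartheta(s)}\R, \]
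where $\vartheta$ is small and has limits $\vartheta_\pm$ as $s\to\pm\infty$. These limits have the sign of $\partial_j^2f$ at the two ends. Let $\Xi$ be a holomorphic function whose imaginary part is bounded, with boundary values $0$ and $\vartheta$. Then $\Re\Xi=\vartheta_\pm s+o(|s|)$ as $s\to\pm\infty$.

The function $e^{-\Xi}u_j$ has real boundary values, so it extends by reflection to a $2i$-periodic entire function. It grows more slowly than $e^{\pi|s|}$ and is therefore constant. In case (2) we have $\vartheta_+>0$, and in case (3) we have $\vartheta_-<0$. In both cases $e^\Xi$ is unbounded, so the constant is zero. In case (4) the function $u_j$ vanishes at the marked point, and again the constant is zero.

Thus $u=(u_1,0,\dots,0)$. By the argument principle, $u_1$ is the Riemann map onto the bigon between the real axis and the graph of $\partial_1f_\eta$. Conversely, this map is a strip of the required kind.

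The linearized operator at this strip splits into $n$ summands of rank one. The first is surjective, since the bigon is embedded with convex corners. Multiplication by $e^{-\Xi}$ turns the $j$-th summand into the $\ol\partial$-operator with real boundary conditions, on spaces with small exponential weights. Constants are allowed at $-\infty$ exactly when $\vartheta_-\ge0$, and at $+\infty$ exactly when $\vartheta_+\le0$. Equality occurs at a sphere $\Sigma_x^\pm$, along which the limit is free to move. In cases (2) and (3), constants are allowed at exactly one end, and the operator is invertible. In case (4) they are allowed at both ends, and the operator is surjective with kernel $\R e^\Xi$. As $e^\Xi$ has no zeros, evaluation is a local diffeomorphism.

It remains to compare the signs in (2). We trivialize the orientation system on each minimal component by the capping operator of the short path of Lagrangian subspaces from $TK$ to $TL$. This is canonical, because the relative spin structure of $K$ is transported from $L$ along these paths. The splitting above extends over the caps. With the cap attached, each normal summand is invertible, and it deforms through invertible operators to the corresponding summand of the cap at the point of index $1$. So the sign of the strip is the sign of the planar bigon. The two planar bigons on either side of a non-degenerate maximum have opposite signs \cite[Section 13b]{se:bo}, as in the Morse differential. Part (3) is the same argument for $-f$, with $K$ and $L$ interchanged.
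\end{proof}

We now fix $\eta$. In a small tree with two mixed external corners, the components separating those corners form a chain, and all other components are constant. By Lemmas \ref{lem:triangle} and \ref{lem:strips}:
\begin{equation}\label{eq:extreme}
\begin{array}{l}
\text{no non-constant member of the chain ends at a minimal}\\
\text{component or begins at a maximal component.}
\end{array}
\end{equation}
In particular, a chain containing a triangle has no other non-constant member, so $\sum_{x\in S}\kappa_x\le1$. The computations below therefore involve finitely many operations $m_{k,\beta}$, and we choose the perturbations so that (F3) applies to them. In each count, stability leaves no room for additional constant components.

\subsection{The local isomorphism}

The relative spin structure of $K$ can be changed by a sign across each handle, or across each of the two strands of a handle when $n=1$. This reverses the signs of the triangles passing through it, and does not affect the exterior strips.

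\begin{proposition}\label{prop:local}
For a suitable choice of these signs, $\ol\cC(K,L)$ contains a cocycle $\alpha$ of degree zero which is invertible in cohomology.
\end{proposition}

\begin{proof}
We work in the subcategory where $\wt_z=0$ for all $z\notin S$. A $j$-form on a critical component $C$ has degree $j+\ind_f(C)$ in $\ol\cC(K,L)$ and degree $j+\ind_{-f}(C)$ in $\ol\cC(L,K)$. Let $\alpha\in\ol\cC(K,L)$ be the function equal to $1$ on all minimal components. Let $\alpha^\vee\in\ol\cC(L,K)$ be the function equal to $1$ on all maximal components. Both have degree zero.

\smallskip\noindent{\em Step 1: The differentials are supported on the spheres.}
The element $o_+=\ol m_1\alpha$ has degree one. Its possible components are one-forms on the $\Sigma_x^-$, coefficients at interior points of index $1$, and functions on the $\Sigma_x^+$. The first vanish by \eqref{eq:extreme}, since $d\alpha=0$. The second vanish by Lemma \ref{lem:strips}(2). So $o_+$ is a function on $\bigcup\Sigma_x^+$. By \eqref{eq:extreme} again,
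\[ 0=\ol m_1o_+=\pm do_+, \]
so $o_+$ is locally constant. In the same way, $o_-=\ol m_1\alpha^\vee$ is a locally constant function on $\bigcup\Sigma_x^-$.

\smallskip\noindent{\em Step 2: The product at test points.}
The product $e_K=\ol m_2(\alpha,\alpha^\vee)$ is a function on $K$. By Lemma \ref{lem:strips}(4) it equals $\pm1$ at each point $P'$. Change the sign of $\alpha^\vee$ over some components of $M$ so that $e_K(P')=1$ for all $P'$.

Next choose a point $P''$ in each component of the part of $K$ lying over $|\Re Q|<r^2$ in each $U_x$. Exactly one triangle passes through $P''$, and evaluation there is a local diffeomorphism. It contributes through the operation with inputs $(\alpha,x,\alpha^\vee)$, so $e_K(P'')=\pm1$. Choose the signs on the handles so that $e_K(P'')=1$. Neither change of sign affects Step 1.

\smallskip\noindent{\em Step 3: Both elements are closed.}
The $A_\infty$ relation gives
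\begin{equation}\label{eq:leibniz}
de_K=\pm\ol m_2(o_+,\alpha^\vee)\pm\ol m_2(\alpha,o_-).
\end{equation}
By \eqref{eq:extreme}, only constant polygons contribute to the right-hand side. Their moduli spaces are regular and are identified by the output evaluation with $\bigcup\Sigma_x^+$ and $\bigcup\Sigma_x^-$ respectively.

Let $C$ be a component of one of the spheres $\Sigma_x^\pm$. Choose a path $N\subset K$ from a point $P''$ to a point $P'$ which crosses $C$ once, transversally, and meets no other such component. Integrating \eqref{eq:leibniz} over $N$ and using (F3),
\[ 0=e_K(P')-e_K(P'')=\pm o_\pm|_C. \]
So $\alpha$ and $\alpha^\vee$ are cocycles. By \eqref{eq:leibniz} the function $e_K$ is locally constant, and hence $e_K=1$.

\smallskip\noindent{\em Step 4: The opposite product.}
The cocycle $e_L=\ol m_2(\alpha^\vee,\alpha)$ is idempotent in cohomology, by Step 3. The part of $\ol\cC(L,L)$ under consideration is spanned by the forms on $L$, the points $x\in S$ of degree $1$, and the points $\ol x$ of degree $n-1$. It has no elements of negative degree, so $\ol m_2(e_L,e_L)=e_L$ exactly. Write
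\[ e_L=\varphi+\sum_{x\in S}\varphi_x\,\ol x, \]
where $\varphi$ is a function and the constants $\varphi_x$ vanish unless $n=1$.

By Lemma \ref{lem:strips}(4), $\varphi(P)=\pm1$ at every test point. The operations on $\ol\cC(L,L)$ with an input $x$ or $\ol x$ count constant polygons at $x$, and so vanish at $P$. Hence $\varphi(P)^2=\varphi(P)$, and $\varphi(P)=1$. By weights, the part of the equation $\ol m_1e_L=0$ lying in the forms on $L$ is
\[ \pm d\varphi+\sum_{x\in S}\varphi_x\big(m_{2,0}(x,\ol x)+m_{2,0}(\ol x,x)\big)=0. \]
If $n\ge2$, this says that $\varphi$ is locally constant, and so $e_L=1$. If $n=1$, integrate along a path between test points which passes once through $x_-$ and through no other preimage of a point of $S$. Exactly one constant polygon contributes, and it is regular, so $\varphi_x=0$. Again $e_L=1$.
\end{proof}

\section{Fukaya algebras under surgery}\label{sec:proofs}

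It remains to identify the endomorphism algebras of $\cC$. For admissible parameters and a homogeneous form $a$ on a component of $L\times_XL$ or $K\times_XK$, put
\begin{equation}\label{eq:rescale}
s(a)=\sum_zA_z\wt_z(a)+\tau(\deg a-1),\qquad
\hat a=T^{-s(a)}\prod_{x\in S}c_x^{\wt_x(a)}\,a.
\end{equation}
The \emph{shifted valuation} is the one for which the elements $\hat a$ have valuation zero. Since $\deg x=1$, we have $\sum_{x\in S}\hat x=b_{A,c}$.

\begin{proposition}\label{prop:identify}
In the basis $\hat a$, and up to multiplying all operations by $T^\tau$:
\begin{enumerate}
\item $\cC(L,L)$ is the deformation of $CF(\phi_0,y)$ by $b_{A,c}$;
\item $\cC(K,K)$ is $CF(\phi_A,y_c)$, for a suitable choice of almost complex structure and perturbations.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:kappa} and the degree formula in (F1), a non-zero term of $m_{k,\beta}$ satisfies
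\begin{equation}\label{eq:shift}
\sum_{i\ge1}s(a_i)-s(a_0)=\sum_zA_z\kappa_z(\beta)+\tau\mu(\beta)-\tau.
\end{equation}
For a class with boundary on $L$, the term $\int_{\partial\beta}\lambda$ vanishes and $\theta_z(\partial\beta)=\kappa_z(\beta)$. So rescaling turns the coefficient $y(\partial\beta)T^{\omega(\beta)}$ into $y_c(\partial\beta)T^{E(\beta)+\tau}$. This proves (1).

For (2), the form $\omega_A=\omega-\sum_{x\in S}A_x\,d\theta_x$ tames $J$ and equals $\omega$ on $V$. Apply Lemma \ref{lem:moser} with $\nu_x=\theta_x$. We obtain $F$ with $F^*\omega=\omega_A$ such that $F\circ\phi_K$ is Hamiltonian isotopic to a surgery with areas $A_x$. By Lemma \ref{lem:ham} it is Hamiltonian isotopic to the given surgery $\phi_A$. Push forward $J$ and the perturbations by $F$ and by this isotopy. The operations $m_{k,\beta}$ are unchanged, and the area of $\beta$ becomes
\[ \omega_A(\beta)=\omega(\beta)-\sum_{x\in S}A_x\pass_x(\beta). \]
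For classes with boundary on $K$ we have $\int_{\partial\beta}\lambda=0$ and $\kappa_x=0$ for $x\in S$. By \eqref{eq:theta} and \eqref{eq:shift}, rescaling turns the exponent $\omega_A(\beta)$ into $E(\beta)+\tau$.
\end{proof}

Multiplying all operations by $T^\tau$ does not change the weakly bounding cochains. It preserves the isomorphism types of the Floer cohomology algebras, and it rescales the potentials on the two sides by the same factor.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $a_x\ge|A_x|$, and take $\tau=0$ and $A_z=0$ for $z\notin S$. The shifted valuation on $CF(\phi_A)$ is the usual one, and on $CF(\phi_0)$ it is the one in the statement. A weakly bounding cochain $b$ lies in $MC(\phi_0;A,c)$ exactly when $b-b_{A,c}$ has positive shifted valuation. Gauge equivalence on this set is understood in the filtered algebra $\cC(L,L)$. The theorem now follows from Propositions \ref{prop:transfer}, \ref{prop:local} and \ref{prop:identify}.
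\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Fix any balls and bounds $a_x$. The resulting operations $m_{k,\beta}$ serve for all admissible parameters at once, so they are independent of $b$.

Suppose first that $n\ge3$. Put
\[ \tau=\frac{2\delta}{n-2},\qquad A_z=\tau\Big(\frac n2-\deg z\Big)\quad(z\notin S), \]
and take $\delta$ so small that these parameters, together with any $|A_x|<\delta$, are admissible. Then $s(z)=s(\ol z)=\delta$ for $z\notin S$, and $s(a)=2\delta(d-1)/(n-2)$ for a form $a$ of degree $d$. For $x\in S$,
\[ s(\ol x)=-A_x+\tau(n-2)=2\delta-A_x>\delta. \]
So for $b$ as in the theorem, $b-b_{A,c}$ has positive shifted valuation, whatever the value of $b(\ol x)$. On the surgery, the weakly bounding cochains of positive shifted valuation are exactly the elements of $MC_\delta(\phi_A,y_c)$. Propositions \ref{prop:transfer}, \ref{prop:local} and \ref{prop:identify} give the result.

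If $n\le2$, take $\tau=0$, and for $z\notin S$ choose $A_z\in(-\delta,\delta)$ with
\[ -\val b(z)<A_z<\val b(\ol z). \]
This is possible by the definition of $MC_\delta$. Again $b-b_{A,c}$ has positive shifted valuation, and the same argument applies.
\end{proof}

\section{Quasi-isomorphisms}\label{sec:qiso}

\subsection{Isomorphism with the surgery}

The diffeomorphism $F$ used above moves $\phi_0$. For small areas we can use one that does not.

\begin{proof}[Proof of Theorem \ref{thm:qiso}]
Let $\nu_x$ be the product of $d\Re Q$ with three cutoff functions. The first is a function of $\Re Q$ with integral one, supported in $(r^2/4,3r^2/4)$. The second is a function of $\Im Q$ which vanishes near $0$ and equals $1$ near the values of $\gamma$ on $[r^2/4,3r^2/4]$. The third is a radial function, compactly supported in $U_x$, equal to $1$ near the corresponding part of $K$. Then $\nu_x$ vanishes near $\phi_0(L)$, is closed near $\phi_K(K)$, and satisfies $\nu_x(\partial\beta)=\pass_x(\beta)$.

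Decrease $\delta$ so that $\omega-\sum A_x\,d\nu_x$ tames $J$ whenever all $|A_x|<\delta$. Lemma \ref{lem:moser} gives a diffeomorphism $F'$ fixing $\phi_0$ such that $F'\circ\phi_K$ is Hamiltonian isotopic to $\phi_A$. Push forward the almost complex structure and perturbations by $F'$. The Fukaya category of $\phi_0$ and $F'\circ\phi_K$ then has operations
\[ \sum_\beta y(\partial\beta)\prod_{x\in S}c_x^{\pass_x(\beta)}\;T^{\,\omega(\beta)-\sum_xA_x\pass_x(\beta)}\,m_{k,\beta}. \]
Its two endomorphism algebras are those of Proposition \ref{prop:identify}.

Extend the function $g$ of \eqref{eq:exact} by zero on $L$. For a form $a$ on a mixed label $(a_-,a_+)$, define $s(a)$ by \eqref{eq:rescale} with the additional term $g(a_-)-g(a_+)$. This adds $\int_{\partial\beta}\lambda$ to the right-hand side of \eqref{eq:shift}. By \eqref{eq:theta} and \eqref{eq:E}, the operations above become $T^\tau$ times the operations \eqref{eq:ops} in the basis $\hat a$. So the cocycle $\tilde\alpha$ of Proposition \ref{prop:transfer} is the required isomorphism.
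\end{proof}

\begin{remark}\label{rem:third}
In the setting of Theorem \ref{thm:main}, with areas of any size, let $Y$ be a third brane which avoids the balls $U_x$ and is transverse to $\phi_0$ and $\phi_K$. Include $Y$ when choosing the perturbations. It is Lagrangian for $\omega_A$ and is fixed by $F$. After rescaling, $\tilde\alpha$ is an isomorphism in the Fukaya category of $(X,\omega_A)$ with $L$ deformed by $\xi$. Hence, for any $b_Y\in MC(Y)$ with the same potential as $b$,
\[ HF\big((Y,b_Y),(\phi_0,b)\big)\cong HF\big((Y,b_Y),(F\circ\phi_K,\Psi(b))\big). \]
\end{remark}

\subsection{Mapping cones}

Taking $L$ disconnected gives the surgery exact triangle of \cite{fooo10} for immersed branes, in all dimensions and for any number of intersection points.

\begin{corollary}
Let $\phi_-$ and $\phi_+$ be transverse branes, let $S$ be a set of odd generators of $CF(\phi_-,\phi_+)$, and let $\delta$ be the constant of Theorem \ref{thm:qiso} for $\phi_0=\phi_-\sqcup\phi_+$. Let $b_\pm\in MC(\phi_\pm)$ have equal potentials. Let $a\in CF(\phi_-,\phi_+)$ be an odd $m_1^{b_-,b_+}$-cocycle whose coefficients have valuation greater than $-\delta$, with $a(x)=c_xT^{-A_x}$, $c_x\in U_\Lambda$ and $|A_x|<\delta$ for $x\in S$. Then the surgery $(\phi_A,y_c)$ has a weakly bounding cochain for which it is isomorphic to the cone of $a$.
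\end{corollary}

\begin{proof}
The element $b=b_-+b_++a$ lies in $MC_\delta(\phi_0)$, and $(\phi_0,b)$ is the twisted complex defining the cone. Apply Theorem \ref{thm:qiso}.
\end{proof}

\end{document}
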